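\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\given}{\,|\,}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Positive speed of the rancher in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rancher is the random walk $\gamma_\cdot$ on $\bbR^d$ whose steps are uniform among the directions that do not enter the convex hull of its past. We prove that, for every $d\geq 2$, there is $c>0$ such that $\liminf_t\norm{\gamma_t}/t\geq c$ almost surely, with an exponential bound on the probability of a slower escape. This was known for $d=2$, and answers a question of Angel, Benjamini and Vir\'ag for $d\geq3$. The almost sure bound holds for all step lengths of finite mean. We also show that the speed of the finite-memory version of the walk is bounded below uniformly in the memory.
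\end{abstract}

\maketitle

\section{Introduction and description of results}

The walk that avoids its past convex hull was proposed, under the name \textit{rancher}, by Angel, Benjamini and Vir\'ag~\cite{ABV}. They proved that its $\limsup$ speed is positive in the plane. Zerner~\cite{Z} then obtained a positive $\liminf$ speed, together with a large deviation bound. Both proofs follow the two edges of the hull that meet at the walker, and so are confined to dimension two. In the questions closing their paper, Angel, Benjamini and Vir\'ag ask whether the speed remains positive in higher dimensions, and what happens when the step length is given a heavy tail. The closest work in dimension $d\geq3$ is that of Comets, Menshikov and Wade~\cite{CMW}, on a walk that remembers only the origin and a bounded number of recent positions. Here we treat the walk with full memory, in all dimensions.

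\medskip
Fix $d\geq2$, and let $\rho_1,\rho_2,\dots$ be independent copies of a random variable $\rho>0$ with mean $\bar\rho$. Set $\gamma_0:=0$ and $\calF_t:=\sigma(\gamma_0,\dots,\gamma_t)$. The hull at time $t$, and the cone it spans as seen from the walker, are
\[
\calK_t:=\conv\{\gamma_0,\dots,\gamma_t\},\qquad
\calC_t:=\{\lambda(p-\gamma_t):p\in\calK_t,\ \lambda\geq0\}.
\]
Given $\calF_t$ and all the step lengths, we choose $\theta_{t+1}$ uniformly in $\bbS^{d-1}\setminus\calC_t$ and put
\[
\gamma_{t+1}:=\gamma_t+\xi_{t+1},\qquad \xi_{t+1}:=\rho_{t+1}\theta_{t+1}.
\]
The boundary of $\calC_t$ is negligible, so the case $\rho\equiv1$ is the model of~\cite{ABV,Z}.

\medskip
The radial drift of the walk is nonnegative~\cite{ABV,CMW}. This gives a diffusive lower bound on the mean square displacement, and we know of no better bound for $d\geq3$. The difficulty is that the drift may be small or almost tangential, depending on the shape of a polytope whose facets at the walker are not bounded in number. Our main result shows that the escape is nevertheless linear.

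\begin{theorem}\label{thm_main}
Let $d\geq2$ and $\bar\rho<\infty$. There exists $c_1>0$, depending only on $d$ and the law of $\rho$, such that almost surely
\begin{equation}\label{eq:speed}
c_1\leq\liminf_{t\to\infty}\frac{\norm{\gamma_t}}t\leq\limsup_{t\to\infty}\frac{\norm{\gamma_t}}t\leq\frac{\bar\rho}{\sqrt d}.
\end{equation}
If $E(e^{\lambda\rho})<\infty$ for some $\lambda>0$, in particular if $\rho\equiv1$, then there are $c_2,c_3>0$ such that, for all $s,n\geq0$,
\begin{equation}\label{eq:LD}
P\bigl(\norm{\gamma_{s+n}-\gamma_s}<c_1n\bigm|\calF_s\bigr)\leq c_2e^{-c_3n}.
\end{equation}
\end{theorem}

A few comments are in order.
\begin{itemize}
\item For $d=2$, $\rho\equiv1$ and $s=0$, the bound~\eqref{eq:LD} is Zerner's theorem.
\item The moment condition in~\eqref{eq:speed} is sharp. If $\bar\rho=\infty$, then $\rho_t/t$ is almost surely unbounded by the Borel--Cantelli Lemma, and hence so is $\norm{\gamma_t}/t$. Thus $\norm{\gamma_t}$ is of exact order $t$ if and only if $\bar\rho<\infty$.
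\item When $\rho$ is bounded, \eqref{eq:LD} shows that almost surely, for large $t$, we have $\norm{\gamma_{s+n}-\gamma_s}\geq c_1n$ whenever $s+n\leq t$ and $n\geq(\log t)^2$. Every subsequential limit of the rescaled path $u\mapsto\gamma_{\lfloor ut\rfloor}/t$, $u\in[0,1]$, is therefore a bi-Lipschitz arc.
\end{itemize}

\medskip
The walk with memory $k$ is defined in the same way, but with
\begin{equation}\label{eq:memory}
\calK_t:=\conv\bigl(\{0\}\cup\{\gamma_s:(t-k)^+\leq s\leq t\}\bigr).
\end{equation}
Let $\rho$ be the norm of a uniform point of the unit ball, and let $k\geq d-1$. By~\cite[Theorem~1.1]{CMW}, there is a constant $v_{d,k}>0$ such that $\norm{\gamma_t}/t\to v_{d,k}$ almost surely and $E\norm{\gamma_t}/t\to v_{d,k}$. The authors of~\cite{CMW} expect these speeds to be bounded away from zero. Lemma~\ref{lem:step} below gives $v_{d,k}\leq d^{-1/2}$, so such a bound must depend on $d$. It need not depend on $k$.

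\begin{theorem}\label{thm_memory}
For every $d\geq2$, $\inf_{k\geq d-1}v_{d,k}>0$.
\end{theorem}

Our argument has some resemblance to the treatment of the prudent walk by Beffara, Friedli and Velenik~\cite{BFV}. They observe that walk at the corners of its bounding rectangle, and use an a priori growth estimate to dispose of the crossings between corners. What remains is a corner process, whose speed is the growth rate of the half-perimeter of the rectangle. We work with the convex hull in place of the rectangle and the mean width in place of the half-perimeter. The role of crossings is played by \emph{setbacks}, in which the walker gets closer to one of its earlier positions. Unlike crossings, setbacks never die out. We store them in an additional coordinate, and the resulting path in $\bbR^{d+1}$ is always at a sharp corner of its hull. The a priori estimate comes from the ergodic theorem.

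\medskip
The use of the mean width to bound the length of a curve without setbacks is due to Manselli and Pucci~\cite{MP}. Run backwards, such curves are called \emph{self-contracted}; see~\cite{DDDL,LMV,ST,DDD}. We indicate in Section~\ref{sec_corners} what we take from this literature.

\section{Setbacks}\label{sec_setbacks}

From now on $\bar\rho<\infty$, and $\calK_t$ is given by~\eqref{eq:memory} with $k\in\{1,2,\dots,\infty\}$. The rancher is the case $k=\infty$. Constants may depend on $d$ and on the law of $\rho$, but never on $k$.

For a sequence $x_0,x_1,\dots$ in $\bbR^d$, we define the setback between times $s\leq t$ by
\[
b(s,t):=\max_{0\leq m\leq s}\bigl(\norm{x_s-x_m}-\norm{x_t-x_m}\bigr)^+.
\]
It is subadditive: $b(s,u)\leq b(s,t)+b(t,u)$ for $s\leq t\leq u$. The aim of this section is to show that the setback of the walk over $\ell$ steps is $o(\ell)$, whatever its past.

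\subsection{The drift of one step}

For $t\geq1$, we have $\gamma_t\notin\calK_{t-1}$ and $\calK_t\subset\conv(\calK_{t-1}\cup\{\gamma_t\})$. Hence there is an $\calF_t$-measurable unit vector $\nu_t$ with
\begin{equation}\label{eq:normal}
\nu_t\cdot(\gamma_t-p)\geq0\qquad\text{for all }p\in\calK_t.
\end{equation}
For $t=0$ any unit vector will do. In particular $\varsigma(\calC_t)\leq1/2$, where $\varsigma$ is the uniform probability measure on $\bbS^{d-1}$. Let $\mu_t:=E(\xi_{t+1}\given\calF_t)$.

Let $q\in\calC_t$ be a unit vector, and let $\Pi$ be the orthogonal projection onto $q^\perp$. Since $\calC_t$ is a closed convex cone, for $z\in\Pi\calC_t$ the set $\calC_t\cap(z+\bbR q)$ is either a half-line $y+[0,\infty)q$ or the whole line. We set $r(z):=\norm y$ in the first case and $r(z):=\infty$ in the second.

\begin{lemma}\label{lem:step}
There exist $c_4,\delta>0$ such that, for all $t$ and all unit vectors $q\in\calC_t$,
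\begin{equation}\label{eq:fibres}
-\mu_t\cdot q\geq c_4\int_{\Pi\calC_t}e^{-r(z)^2/2}\,\mathrm dz.
\end{equation}
Moreover $\norm{\mu_t}\leq\bar\rho/\sqrt d$, and
\begin{gather}
\mu_t\cdot(\gamma_t-p)\geq0\qquad\text{for all }p\in\calK_t,\label{eq:outward}\\
P\bigl(\dist(\gamma_{t+1},\calK_t)\geq\delta\bigm|\calF_t\bigr)\geq2\delta.\label{eq:fresh}
\end{gather}
\end{lemma}

For $p=0$, \eqref{eq:outward} is the nonnegativity of the radial drift mentioned above.

\begin{proof}
Since $\varsigma$ is centred,
\[
-\mu_t\cdot q=\frac{\bar\rho}{1-\varsigma(\calC_t)}\int_{\calC_t}\theta\cdot q\ \varsigma(\mathrm d\theta).
\]
In polar coordinates, the last integral is a positive multiple, depending only on $d$, of $\int_{\calC_t}(y\cdot q)e^{-\norm y^2/2}\mathrm dy$. We integrate along the lines $z+\bbR q$, using $\int_a^\infty ue^{-u^2/2}\mathrm du=e^{-a^2/2}$. This gives~\eqref{eq:fibres}. Taking $q$ in the direction of $p-\gamma_t$ gives~\eqref{eq:outward}.

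The conditional density of $\theta_{t+1}$ with respect to $\varsigma$ is at most $2$. So, for any unit vector $e$,
\[
\mu_t\cdot e\leq2\bar\rho\int(\theta\cdot e)^+\varsigma(\mathrm d\theta)=\bar\rho\int|\theta\cdot e|\,\varsigma(\mathrm d\theta)\leq\bar\rho/\sqrt d.
\]
Finally, the cap $\{\theta:\theta\cdot\nu_t\geq1/2\}$ is disjoint from $\calC_t$, so the density is at least $1$ there. If $\theta_{t+1}$ lies in this cap and $\rho_{t+1}\geq2\delta$, then $\dist(\gamma_{t+1},\calK_t)\geq\delta$ by~\eqref{eq:normal}. For small $\delta$, this event has conditional probability at least $2\delta$.
\end{proof}

\subsection{The effective path}

We compare the walk after time $t$ with the path that follows only its drift. Let
\[
M_{t,j}:=\sum_{i=t}^{t+j-1}(\xi_{i+1}-\mu_i),\qquad
M^*_{t,\ell}:=\max_{0\leq j\leq\ell}\norm{M_{t,j}},\qquad
\beta_{t,\ell}:=M^*_{t,\ell}+\sqrt{2\bar\rho\,\ell M^*_{t,\ell}}.
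\]
The single $\calF_{t+\ell}$-measurable variable $\beta_{t,\ell}$ controls the distances to all points of the hull at once.

\begin{lemma}\label{lem:effective}
For $0\leq j\leq\ell$ and all $p\in\calK_t\cap\dots\cap\calK_{t+j}$,
\begin{equation}\label{eq:beta}
\norm{\gamma_t-p}\leq\norm{\gamma_{t+j}-p}+\beta_{t,\ell}.
\end{equation}
Moreover, there are constants $\epsilon_\ell>0$, tending to $0$, such that
\begin{equation}\label{eq:betabounds}
E(\beta_{t,\ell}\given\calF_t)\leq\epsilon_\ell\,\ell,\qquad
\beta_{t,\ell}\leq2(\rho_{t+1}+\dots+\rho_{t+\ell})+3\bar\rho\,\ell.
\end{equation}
Finally, $M_{0,n}/n\to0$ almost surely.
\end{lemma}

\begin{proof}
The effective path $Y_i:=\gamma_{t+i}-M_{t,i}$ satisfies $Y_0=\gamma_t$ and $Y_{i+1}=Y_i+\mu_{t+i}$. By~\eqref{eq:outward}, for $i<j$,
\[
\norm{Y_{i+1}-p}^2-\norm{Y_i-p}^2\geq2\mu_{t+i}\cdot(\gamma_{t+i}-p-M_{t,i})\geq-2\bar\rho M^*_{t,\ell}.
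\]
Summing over $i$ and taking square roots, we get $\norm{\gamma_t-p}\leq\norm{Y_j-p}+(2\bar\rho\,\ell M^*_{t,\ell})^{1/2}$. This implies~\eqref{eq:beta}.

The second bound in~\eqref{eq:betabounds} follows from $\beta_{t,\ell}\leq2M^*_{t,\ell}+\bar\rho\ell/2$ and $\norm{\xi_{i+1}-\mu_i}\leq\rho_{i+1}+\bar\rho$.

For the first bound, fix $a>0$ and split each step as $\xi_i\mathbf 1_{\{\rho_i\leq a\}}+\xi_i\mathbf 1_{\{\rho_i>a\}}$. Centring the two parts separately writes $M_{t,\cdot}$ as a sum of two martingales. The increments of the first are bounded, with conditional second moment at most $a^2$. Those of the second have norm at most $\rho_i\mathbf 1_{\{\rho_i>a\}}+E(\rho;\rho>a)$. By Doob's inequality,
\[
E(M^*_{t,\ell}\given\calF_t)\leq2a\sqrt\ell+2\ell\,E(\rho;\rho>a).
\]
With $a=\ell^{1/4}$, the right-hand side is $o(\ell)$, and Jensen's inequality gives the claim.

For fixed $a$, the first martingale is almost surely $o(n)$ at time $n$, by Azuma's inequality. The strong law then gives $\limsup_n\norm{M_{0,n}}/n\leq2E(\rho;\rho>a)$. Now let $a\to\infty$.
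\end{proof}

\section{Corners and the mean width}\label{sec_corners}

This section is deterministic. We show that a path can be much longer than the distance between its endpoints only if its setbacks are comparable to its length.

\begin{proposition}\label{prop:length}
There exists $c_5=c_5(d)$ such that, for all $x_0,\dots,x_n\in\bbR^d$,
\[
\sum_{t=1}^n\norm{x_t-x_{t-1}}\leq c_5\Bigl(\norm{x_n-x_0}+\sum_{t=1}^nb(t-1,t)\Bigr).
\]
\end{proposition}

To prove this, we introduce the \emph{corner path}
\[
\widehat x_t:=(x_t,z_t)\in\bbR^{d+1},\qquad z_t:=\sum_{i=1}^tb(i-1,i).
\]
Its reversal is self-contracted for the norm $\norm x+|z|$. The proposition can thus be deduced from the theorem of Stepanov and Teplitskaya~\cite[Theorem~3.1]{ST}, that a self-contracted sequence in a finite-dimensional normed space has length at most a constant times the distance between its endpoints. We give a short direct proof, by showing that $\widehat x_t$ is always a uniformly sharp corner of the hull of its past.

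\medskip
We first need a criterion for a family of vectors to lie in a sharp cone. It is a quantitative form of observations in~\cite{DDDL,DDD}. Set $\eta:=1/(2d+2)$.

\begin{lemma}\label{lem:cone}
Let $u_1,\dots,u_N\in\bbR^d$ satisfy $\norm{u_i-u_j}\leq\norm{u_i}+\eta\norm{u_j}$ whenever $i<j$. Then there is a unit vector $w$ with $w\cdot u_i\geq\eta\norm{u_i}$ for all $i$.
\end{lemma}

\begin{proof}
We may discard the zero vectors and assume that some vector remains. Squaring the hypothesis gives $u_i\cdot u_j\geq-\eta\norm{u_i}\norm{u_j}$. Let $y$ be the point of smallest norm in the convex hull of the vectors $e_i:=u_i/\norm{u_i}$. By Carath\'eodory's theorem, $y$ is a convex combination $\sum_i\lambda_ie_i$ with at most $d+1$ nonzero coefficients. Hence
\[
\norm y^2\geq\sum_i\lambda_i^2-\eta\geq\frac1{d+1}-\eta=\eta.
\]
By minimality, $y\cdot e_i\geq\norm y^2$ for all $i$. So $w:=y/\norm y$ satisfies $w\cdot e_i\geq\sqrt\eta\geq\eta$.
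\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
Fix $t\geq1$. For $s<t$, write $\widehat x_t-\widehat x_s=(u_s,\zeta_s)$. By subadditivity, $b(s,t)\leq\zeta_s$. Call $s$ \emph{flat} if $\zeta_s<\eta\norm{u_s}$. If $m<s$ and $s$ is flat, then
\[
\norm{u_m-u_s}=\norm{x_s-x_m}\leq\norm{u_m}+b(s,t)\leq\norm{u_m}+\eta\norm{u_s}.
\]
Lemma~\ref{lem:cone} provides a unit vector $w$ with $w\cdot u_s\geq\eta\norm{u_s}$ for all flat $s$. Let $\omega':=(\eta w/2,1)$. If $s$ is flat, then
\[
\omega'\cdot(u_s,\zeta_s)\geq\tfrac12\eta^2\norm{u_s}+\zeta_s.
\]
If $s$ is not flat, then
\[
\omega'\cdot(u_s,\zeta_s)\geq\zeta_s-\tfrac12\eta\norm{u_s}\geq\tfrac12\zeta_s\geq\tfrac14(\eta\norm{u_s}+\zeta_s).
\]
In both cases $\omega'\cdot(\widehat x_t-\widehat x_s)\geq\frac12\eta^2\norm{\widehat x_t-\widehat x_s}$. Since $\norm{\omega'}\leq2$, every $\omega\in\bbS^d$ within distance $\eta^2/8$ of $\omega'/\norm{\omega'}$ satisfies
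\begin{equation}\label{eq:corner}
\omega\cdot(\widehat x_t-\widehat x_s)\geq\tfrac18\eta^2\norm{\widehat x_t-\widehat x_s}\qquad\text{for all }s<t.
\end{equation}
These $\omega$ form a cap whose normalised measure $\kappa>0$ depends only on $d$.

Next, all earlier points are far from $\widehat x_t$ on the scale of the last step. Indeed, for $s<t$,
\begin{equation}\label{eq:far}
\norm{x_t-x_{t-1}}\leq\norm{u_s}+\norm{x_{t-1}-x_s}\leq2\norm{u_s}+b(t-1,t)\leq3\norm{\widehat x_t-\widehat x_s}.
\end{equation}

Let $W_t$ be the average over $\omega\in\bbS^d$ of $\max_{s\leq t}\omega\cdot(\widehat x_s-\widehat x_0)$. This is half the mean width of the hull of the corner path. For every $\omega$, the maximum is nondecreasing in $t$. On the cap, \eqref{eq:corner} and~\eqref{eq:far} bound its increment from below, and we obtain
\[
W_t-W_{t-1}\geq\tfrac1{24}\kappa\eta^2\norm{x_t-x_{t-1}}.
\]
We sum over $t$. Since $W_0=0$ and
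\[
W_n\leq\max_{s\leq n}\bigl(\norm{x_s-x_0}+z_s\bigr)\leq\max_{s\leq n}\bigl(\norm{x_n-x_0}+b(s,n)+z_s\bigr)\leq\norm{x_n-x_0}+z_n,
\]
the proposition holds with $c_5=24/(\kappa\eta^2)$.
\end{proof}

\section{The speed: Proof of Theorem~\ref{thm_main}}\label{sec_speed}

We shall obtain Theorem~\ref{thm_main} by combining the estimates of Section~\ref{sec_setbacks} with a deterministic criterion. A finite sequence $x_0,\dots,x_n$ is extended by $x_t:=x_0$ for $t<0$ and $x_t:=x_n$ for $t>n$.

\begin{theorem}\label{thm_criterion}
Let $\delta>0$, and let $(\alpha_\ell)_{\ell\geq1}$ be positive numbers tending to $0$. There exists an integer $L\geq1$ with the following property. If $n\geq L$ and $x_0,\dots,x_n\in\bbR^d$ satisfy
\begin{itemize}
\item[(i)] $\dist(x_t,\conv\{x_0,\dots,x_{t-1}\})\geq\delta$ for at least $\delta n$ times $t\in\{1,\dots,n\}$,
\item[(ii)] $\sum_{t=0}^{n-1}b(t,t+\ell)\leq\alpha_\ell\,\ell n$ for all $1\leq\ell\leq L$,
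\end{itemize}
then $\norm{x_n-x_0}\geq n/L$.
\end{theorem}

The idea is as follows. By Proposition~\ref{prop:length}, a path that satisfies (ii) and is slow overall is already slow on typical windows of a large fixed length. Seen from a random time, it then resembles a stationary walk with zero velocity. The next lemma says that the hull of such a walk never grows, which contradicts (i). It is related to Kesten's theorem~\cite{K} that stationary sums cannot tend to infinity sublinearly.

\begin{lemma}\label{lem:stationary}
Let $(S_j)_{j\in\bbZ}$ be a sequence in $\bbR^d$ with stationary integrable increments and $S_0=0$. If $E\norm{S_\ell}=o(\ell)$ as $\ell\to\infty$, then almost surely $0$ belongs to the closure of $\conv\{S_j:j<0\}$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $S_\ell/\ell$ converges almost surely and in $L^1$, and the limit must be $0$. Passing to an ergodic component, we may assume that the increments are ergodic and that $S_\ell/\ell\to0$ almost surely. Define
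\[
h_j(\nu):=\sup_{i\leq j}\nu\cdot S_i,\qquad B:=\{\nu\in\bbR^d:h_j(\nu)<\infty\}.
\]
The set $B$ is convex, contains $0$ and does not depend on $j$. By the separation theorem, it suffices to show that almost surely $h_{-1}(\nu)\geq0$ for all $\nu\in B$.

For $q\in\bbR^d$, the quantity $\dist(q,B)$ is measurable, since it equals
\[
\inf_{N\geq1}\ \sup_{m\geq1}\ \dist\bigl(q,\{\nu:\nu\cdot S_i\leq N\text{ for }-m\leq i\leq0\}\bigr).
\]
It is invariant under the shift of the increments, hence almost surely constant. Using rational points $q$, we see that the closure of $B$ is almost surely a deterministic convex set. Let $U$ be the relative interior of this set, which is nonempty. A convex set contains the relative interior of its closure, so $U\subset B$ almost surely.

Fix $\nu\in U$ and consider the one-dimensional walk $\nu\cdot S_j$. The increments $g_j:=h_j(\nu)-h_{j-1}(\nu)$ of its running supremum are nonnegative, stationary and ergodic. Since $h_0(\nu)\geq0$,
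\[
g_1+\dots+g_\ell=h_\ell(\nu)-h_0(\nu)\leq\norm\nu\max_{0\leq i\leq\ell}\norm{S_i}=o(\ell).
\]
The ergodic theorem gives $E(g_0)=0$. Thus $h_{-1}(\nu)=h_0(\nu)\geq0$ almost surely.

This holds simultaneously on a countable dense subset of $U$. The function $h_{-1}$ is convex and finite on $U$, hence continuous there, and so it is nonnegative on $U$. Finally, let $\nu\in B$, $\nu'\in U$ and $0<\lambda\leq1$. Then $(1-\lambda)\nu+\lambda\nu'\in U$, so that
\[
0\leq h_{-1}\bigl((1-\lambda)\nu+\lambda\nu'\bigr)\leq(1-\lambda)h_{-1}(\nu)+\lambda h_{-1}(\nu').
\]
Letting $\lambda\to0$ gives $h_{-1}(\nu)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
Suppose that for every $L$ there is a sequence $x_0,\dots,x_n$, with $n=n_L\geq L$, which satisfies (i), (ii) and $\norm{x_n-x_0}<n/L$.

Let $\ell\leq L$ and $0\leq r<\ell$. We apply Proposition~\ref{prop:length} to the subsequence $x_0,x_r,x_{r+\ell},x_{r+2\ell},\dots$, stopped at the first index that is at least $n$. Its first setback is $0$, and the later ones are bounded by the corresponding $b(t,t+\ell)$. Summing over $r$ and using (ii), we get
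\begin{equation}\label{eq:slow}
\frac1n\sum_{t=0}^{n-1}\norm{x_{t+\ell}-x_t}\leq c_5\,\ell\,(L^{-1}+\alpha_\ell).
\end{equation}

Let $\tau$ be uniform on $\{1,\dots,n\}$, and set $S^L_j:=x_{\tau+j}-x_\tau$ for $j\in\bbZ$. By~\eqref{eq:slow} with $\ell=1$, every increment of $S^L$ has expected norm at most $c_5(1+\alpha_1)$. The laws of the $S^L$ are therefore tight in the product topology. Let $S$ be a subsequential limit as $L\to\infty$.

The laws of $\tau$ and $\tau+1$ are at total variation distance $1/n$, so $S$ has stationary increments. By~\eqref{eq:slow} and Fatou's lemma, $E\norm{S_\ell}\leq c_5\alpha_\ell\,\ell$ for all $\ell\geq1$. Hence Lemma~\ref{lem:stationary} applies to $S$.

On the other hand, the event
\[
\bigcap_{m\geq1}\bigl\{\dist(0,\conv\{S_{-1},\dots,S_{-m}\})\geq\delta\bigr\}
\]
is closed in the product topology. By (i), it has probability at least $\delta$ for each $S^L$, and therefore for $S$. This contradicts Lemma~\ref{lem:stationary}.
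\end{proof}

It remains to check the two hypotheses for the walk.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We prove~\eqref{eq:LD} for any memory $k$, under the restriction $n\leq k$, which is void for the rancher. Take $\delta$ from Lemma~\ref{lem:step} and $\epsilon_\ell$ from Lemma~\ref{lem:effective}. Let $L$ be given by Theorem~\ref{thm_criterion} with $\alpha_\ell:=8\epsilon_\ell$, and put $c_1:=1/L$.

Fix $s\geq0$ and $L\leq n\leq k$, and let $x_t:=\gamma_{s+t}$ for $0\leq t\leq n$. All probabilities below are conditional on $\calF_s$. Since $n\leq k$, we have $x_m\in\calK_{s+t}$ whenever $0\leq m\leq t\leq n$. By~\eqref{eq:fresh} and Azuma's inequality, (i) fails with probability at most $e^{-\delta^2n/2}$.

We turn to (ii). By~\eqref{eq:beta}, $b(t,t+\ell)\leq\beta_{s+t,\ell}$ for $0\leq t<n$. Fix $\ell\leq L$ and $0\leq r<\ell$, and write $\beta_i:=\beta_{s+r+i\ell,\ell}$ and $N:=\lceil n/\ell\rceil$. The variable $\beta_i$ is $\calF_{s+r+(i+1)\ell}$-measurable, and its conditional mean given $\calF_{s+r+i\ell}$ is at most $\epsilon_\ell\ell$. The second bound in~\eqref{eq:betabounds} reads $\beta_i\leq Z_i$, where the $Z_i$ are i.i.d., integrable and independent of $\calF_s$. Choose $a=a(\ell)$ with $E(Z_0;Z_0>a)\leq\epsilon_\ell\ell$. Then
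\[
\sum_{i=0}^{N-1}\beta_i\leq\sum_{i=0}^{N-1}\min(\beta_i,a)+\sum_{i=0}^{N-1}Z_i\mathbf 1_{\{Z_i>a\}}.
\]
By Azuma's inequality, the first sum exceeds $2\epsilon_\ell\ell N$ with probability exponentially small in $N$. By the strong law, the second sum is almost surely at most $2\epsilon_\ell\ell N$ for all large $N$. If $\rho$ has an exponential moment, then so does $Z_0$, and by Chernoff's bound this second inequality also fails with exponentially small probability.

If both inequalities hold for every $r$, then, since $N\leq2n/\ell$,
\[
\sum_{t=0}^{n-1}b(t,t+\ell)\leq4\epsilon_\ell\ell^2N\leq\alpha_\ell\,\ell n.
\]
Only finitely many pairs $(\ell,r)$ are involved. Theorem~\ref{thm_criterion} now gives~\eqref{eq:LD}, the values $n<L$ being absorbed in $c_2$. With $s=0$, $k=\infty$ and the Borel--Cantelli Lemma, it also gives the lower bound in~\eqref{eq:speed} under the sole assumption $\bar\rho<\infty$.

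For the upper bound, write $\gamma_n=M_{0,n}+\sum_{t<n}\mu_t$, and recall that $M_{0,n}/n\to0$ and $\norm{\mu_t}\leq\bar\rho/\sqrt d$.
\end{proof}

\section{Finite memory: Proof of Theorem~\ref{thm_memory}}

Here $\rho$ is the norm of a uniform point of the unit ball, so $\rho\leq1$. Since $v_{d,d-1}>0$, we may assume that $k\geq d$. We already know that the walk moves linearly over windows of length at most $k$, but not that it moves away from the origin. We show that, with probability bounded below, the walker sits at a corner of its hull that is both sharp and of positive solid angle. The radial drift is then bounded below by~\eqref{eq:fibres}.

\begin{lemma}\label{lem:visit}
There exist $c_6,c_7,c_8>0$ such that, for all $k\geq d$ and $u\geq d$, the following hold with probability at least $c_6$.
\begin{itemize}
\item[(a)] There is a vector $\omega$ with $\norm\omega\leq2$ such that $-\omega\cdot y\geq c_7\norm y$ for all $y\in\calC_u$.
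\item[(b)] $\calC_u$ contains a simplex with a vertex at $0$, of diameter at most $d$ and volume at least $c_8$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t:=u-d$ and $\ell\leq\min(k,t)$. By the version of~\eqref{eq:LD} just proved, the probability that $\norm{\gamma_t-\gamma_{t-\ell}}<c_1\ell$ is exponentially small in $\ell$. So is the probability that $\beta_{t-\ell,\ell}>\eta c_1\ell$, by the maximal form of Azuma's inequality applied to each coordinate of $M_{t-\ell,\cdot}$. Hence there is an integer $L_0=L_0(d)\geq1$ such that the event
\[
G:=\bigl\{\beta_{t-\ell,\ell}\leq\eta\norm{\gamma_t-\gamma_{t-\ell}}\text{ for all }L_0\leq\ell\leq\min(k,t)\bigr\}\in\calF_t
\]
has probability at least $1/2$. We work on $G$.

Let $I:=\{0\}\cup\{(t-k)^+,\dots,t\}$ be the set of remembered times. Suppose that $m<s$ both belong to $I$ and that $s\leq t-L_0$. Then $t-s\leq k$ and $\gamma_m\in\calK_s\cap\dots\cap\calK_t$, so~\eqref{eq:beta} gives
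\[
\norm{\gamma_s-\gamma_m}\leq\norm{\gamma_t-\gamma_m}+\eta\norm{\gamma_t-\gamma_s}.
\]
Thus Lemma~\ref{lem:cone} applies to the vectors $\gamma_t-\gamma_m$ with $m\in I$, $m\leq t-L_0$, and provides a unit vector $w$. The other vectors $\gamma_t-\gamma_m$, $m\in I$, have norm at most $L_0$. Therefore $w\cdot(\gamma_t-\gamma_m)\geq\eta\norm{\gamma_t-\gamma_m}-2L_0$ for all $m\in I$. Set $\omega:=\nu_t+w/(8L_0)$ and $c_7:=\eta/(8L_0)$. By~\eqref{eq:normal},
\begin{equation}\label{eq:almost}
\omega\cdot(\gamma_t-\gamma_m)\geq c_7\norm{\gamma_t-\gamma_m}-\tfrac14\qquad\text{for all }m\in I.
\end{equation}

We now prescribe the next $d$ steps. Let $D:=\{\xi:\norm\xi\leq1,\ \nu_t\cdot\xi\geq1/2\}$. As long as the steps fall in $D$, the vector $\nu_t$ remains an outer normal to the hull at the walker. The next step then has a density on $D$ at least equal to the inverse volume of the unit ball. So, for $c_8=c_8(d)$ small enough, the event
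\[
\bigl\{\xi_{t+1},\dots,\xi_u\in D,\ |\det(\xi_{t+1},\dots,\xi_u)|\geq d!\,c_8\bigr\}
\]
has conditional probability at least some constant $2c_6>0$, given $\calF_t$.

On this event, (b) holds with the simplex $\conv\{\gamma_t,\dots,\gamma_u\}-\gamma_u$, because $k\geq d$. Each of the $d$ steps satisfies $\omega\cdot\xi_i\geq3/8\geq c_7+1/4$. Together with~\eqref{eq:almost}, this gives
\[
\omega\cdot(\gamma_u-\gamma_m)\geq c_7\norm{\gamma_u-\gamma_m}\qquad\text{for all }m\in I\cup\{t+1,\dots,u\}.
\]
The set $\{y:-\omega\cdot y\geq c_7\norm y\}$ is a convex cone containing the generators of $\calC_u$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_memory}]
Let $u\geq d$. Then $\gamma_u\neq0$, and $q:=-\gamma_u/\norm{\gamma_u}$ belongs to $\calC_u$. Suppose that (a) and (b) hold, and let $y_0$ be a point of the simplex in (b). By (a), $\omega\cdot q\leq0$. So, if $\lambda\geq0$ and $y=y_0-\lambda q$ lies in $\calC_u$, then
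\[
c_7\norm y\leq-\omega\cdot y\leq-\omega\cdot y_0\leq2d.
\]
In the notation of Lemma~\ref{lem:step}, this shows that $r(\Pi y_0)\leq2d/c_7$. The projection of the simplex has $(d-1)$-dimensional volume at least $c_8/d$. By~\eqref{eq:fibres},
\[
-\mu_u\cdot q\geq c_9:=c_4c_8d^{-1}e^{-2d^2/c_7^2}.
\]
In all cases $-\mu_u\cdot q\geq0$ and $\norm{\gamma_{u+1}}\geq\norm{\gamma_u}-\xi_{u+1}\cdot q$. Taking expectations, we obtain $E\norm{\gamma_{u+1}}-E\norm{\gamma_u}\geq c_6c_9$ for all $u\geq d$. Hence $v_{d,k}\geq c_6c_9$.
\end{proof}

\section{Concluding remarks}

We have determined the order of the displacement of the rancher in every dimension. Several finer questions are left open.
\begin{itemize}
\item We have not shown that $\norm{\gamma_t}/t$ converges when $d\geq3$, nor answered the question in~\cite{ABV} on the convergence of the direction. A sufficiently open logarithmic spiral has no setbacks, so these problems require more information on the drift than~\eqref{eq:outward}.
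\item The constant $c_1$ comes from a compactness argument and is not explicit. By~\eqref{eq:speed}, the speed tends to $0$ as $d\to\infty$, and it would be interesting to find the rate.
\item For the lower bound in~\eqref{eq:speed}, the law of the directions was used only through~\eqref{eq:outward} and~\eqref{eq:fresh}. The first of these can fail for anisotropic or lattice steps. One may ask whether, for sequences with bounded steps, hypothesis (i) of Theorem~\ref{thm_criterion} alone forces the diameter to grow linearly.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABV} O.~Angel, I.~Benjamini and B.~Vir\'ag. Random walks that avoid their past convex hull. \emph{Electron. Comm. Probab.} 8 (2003), 6--16. The questions are quoted from Section~6 of arXiv:math/0209146.

\bibitem{BFV} V.~Beffara, S.~Friedli and Y.~Velenik. Scaling limit of the prudent walk. \emph{Electron. Commun. Probab.} 15 (2010), 44--58.

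\bibitem{CMW} F.~Comets, M.~V. Menshikov and A.~R. Wade. Random walks avoiding their convex hull with a finite memory. \emph{Indag. Math.} 31 (2020), 117--146. arXiv:1902.09812.

\bibitem{DDDL} A.~Daniilidis, G.~David, E.~Durand-Cartagena and A.~Lemenant. Rectifiability of self-contracted curves in the Euclidean space and applications. \emph{J. Geom. Anal.} 25 (2015), 1211--1239.

\bibitem{DDD} A.~Daniilidis, R.~Deville and E.~Durand-Cartagena. Metric and geometric relaxations of self-contracted curves. \emph{J. Optim. Theory Appl.} 182 (2019), 81--109. arXiv:1802.09637.

\bibitem{K} H.~Kesten. Sums of stationary sequences cannot grow slower than linearly. \emph{Proc. Amer. Math. Soc.} 49 (1975), 205--211.

\bibitem{LMV} M.~Longinetti, P.~Manselli and A.~Venturi. On steepest descent curves for quasi convex families in $\bbR^n$. \emph{Math. Nachr.} 288 (2015), 420--442.

\bibitem{MP} P.~Manselli and C.~Pucci. Maximum length of steepest descent curves for quasi-convex functions. \emph{Geom. Dedicata} 38 (1991), 211--227.

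\bibitem{ST} E.~Stepanov and Y.~Teplitskaya. Self-contracted curves have finite length. \emph{J. London Math. Soc.} 96 (2017), 455--481. arXiv:1707.04922.

\bibitem{Z} M.~P.~W. Zerner. On the speed of a planar random walk avoiding its past convex hull. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 887--900.

\end{thebibliography}
\end{document}
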